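\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,graphicx}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\APCP}{\textsf{APCP}}
\newcommand{\parr}{\mathbin{\rotatebox[origin=c]{180}{$\&$}}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\res}[1]{(\nu #1)}
\newcommand{\fwd}[2]{[#1\leftrightarrow #2]}
\newcommand{\call}[2]{#1\langle #2\rangle}
\newcommand{\redd}{\longrightarrow}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\unf}{\mathrm{unfold}}
\newcommand{\lift}[1]{{\uparrow}^{#1}}
\newcommand{\cl}[1]{\llbracket #1\rrbracket}
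\newcommand{\rl}[1]{\textnormal{\textsc{#1}}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\sep}{\ \ \big|\ \ }

\title{Asynchronous Sessions in Cyclic Process Networks:\\
A Short Proof of Deadlock Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We revisit the deadlock-freedom theorem of Van den Heuvel and P\'erez for \APCP,
a session-typed $\pi$-calculus with asynchronous communication, recursion, and
cyclic connections. The theorem says that a closed, well-typed process either
reduces or is structurally congruent to inaction. The published proof unfolds the
process and types it again, and so depends on a theory of type preservation up to
unfolding. We give a proof that uses only the given typing derivation. It
consists of one bookkeeping lemma and one minimality argument, and it covers the
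whole calculus, including recursive calls that no input guards.
\end{abstract}

\section{Introduction}
\label{s:intro}

Components that communicate by messages can each follow their protocols and still
end up waiting for one another forever. Session types~\cite{Hon93,HVK98} describe
such protocols, and their correspondence with linear logic~\cite{CP10,Wad12}
rules out circular waiting by admitting only tree-shaped networks. To admit
cycles as well, one annotates types with \emph{priorities} and requires that an
action block only actions of greater priority~\cite{Kob06,Pad14,DG18}.

\paragraph{Deadlock Freedom}
Van den Heuvel and P\'erez~\cite{HP24} brought this discipline to asynchronous
sessions with recursion, in the calculus \APCP\ (Asynchronous Priority-based
Classical Processes). Their main theorem is
\begin{equation}
\label{eq:df}
\emptyset\vdash P::\emptyset
\qquad\Longrightarrow\qquad
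P\equiv\nil \quad\text{or}\quad P\redd Q\ \text{ for some } Q .
\end{equation}
Their deadlock-freedom result for a functional language is then deduced
from~\eqref{eq:df} through a translation.

The idea behind~\eqref{eq:df} is that nothing can block an action of least
priority. The proof in~\cite[\S3.3]{HP24} surrounds this idea with a good deal of
machinery. It defines a relation of typing up to unfolding, with thirteen rules,
and a subject congruence theorem for it. It then introduces active names,
evaluation contexts, and live processes, and proves an unfolding lemma, a
progress theorem for live processes, and a lemma for the remaining ones.

\paragraph{Recursion}
Most of this effort is caused by recursion. A redex may become visible only after
unfolding, and the unfolded process has to be typed before its priorities can be
compared. We avoid that step. When we unfold a call, the new copy of the body
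keeps the types that the original body has in the given derivation. The result
need not be well typed, because the two ends of a channel may now disagree about
their priority. However, the priority of a name passed to the call can only have
gone \emph{down}, and the argument needs only an upper bound on it. The number of
leading $\mu$'s in the type of that name goes down strictly, which tells us when
to stop unfolding.

\paragraph{Contributions}
We contribute the following.
\begin{enumerate}
\item A self-contained proof of~\eqref{eq:df} (Theorem~\ref{t:df}) from a single
  lemma (Lemma~\ref{l:flat}). It uses none of the machinery listed above, and no
  substitution or lifting lemma for typing derivations.
\item Two examples that explain why it pays to avoid retyping. Unfolding can
  destroy typability, and a typable process need not have a fully unfolded form.
\end{enumerate}
Our subject is statement~\eqref{eq:df}. We do not revisit the other results
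of~\cite{HP24}, such as subject reduction and the translation.

\paragraph{Organization}
Section~\ref{s:examples} presents the examples, and Section~\ref{s:apcp} recalls
the calculus. The entire proof is in Section~\ref{s:df}. Section~\ref{s:rw}
compares it with earlier proofs, and Section~\ref{s:concl} concludes.

\paragraph{Origin of the results}
The calculus and the theorem are due to Van den Heuvel and P\'erez. Choosing an
action of least priority is the standard method in this area, and they use it
too. What is new here, as far as we know, is the treatment of recursion, which
lets that method prove the theorem unaided.

\section{Motivating Examples}
\label{s:examples}

We use the notation informally for now. The restriction $\res{xy}$ makes $x$ and
$y$ the two ends of a channel. The process $x[a]\triangleleft\ell$ sends the
label $\ell$ on $x$, the process $y(c)\triangleright\{\ell:\nil\}$ awaits it on
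$y$, and the forwarder $\fwd pq$ links $p$ to $q$. Let
\[
\Out(x):=\mu Y(x);\res{ab}\,x[a]\triangleleft\ell ,
\qquad
\In(y):=\mu Y(y);\,y(c)\triangleright\{\ell:\nil\}.
\]
These are recursive definitions that happen to make no calls. With
$S:=\oplus^0\{\ell:\bullet\}$, they use their names at the dual types $\mu Y.S$
and $\mu Y.\ol S$.

\subsection{Unfolding One End of a Channel}
\label{s:ex1}

The process $\res{xy}(\Out(x)\mid\In(y))$ is closed and well typed. Unfolding its
right component gives the congruent process
\[
\res{xy}\bigl(\Out(x)\mid y(c)\triangleright\{\ell:\nil\}\bigr).
\]
Any typing of it must give $x$ a type that starts with $\mu$, and $y$ a type that
starts with $\&$. Types in \APCP\ are iso-recursive, so two such types are never
dual, and the process has no typing. Thus subject congruence does not hold
exactly as stated in~\cite[\S3.3]{HP24}: it fails when the unfolding takes place
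under a restriction. Our proof is unaffected by this.

\subsection{A Redex Hidden in a Call}
\label{s:ex2}

Consider the process
\[
E:=\res{pq}\,\mu X(p,q);\Bigl(\fwd pq\ \big|\
   \res{xy}\res{uv}\bigl(\Out(x)\mid\call X{y,u}\mid\In(v)\bigr)\Bigr).
\]
It is typable by restricting $q,x,u$ at type $\mu X.S$ and $p,y,v$ at type
$\mu X.\ol S$. Unfolding each definition once reveals no redex, because the
partners of $x$ and $v$ are both handed to the call. Unfolding the call reveals
the forwarder $\fwd yu$, which can reduce. It also reveals another unguarded
call, and so does every further unfolding. A proof therefore cannot begin by
unfolding everything. It must say which calls to unfold, and why finitely many
suffice.

\section{\APCP: Asynchronous Priority-based Classical Processes}
\label{s:apcp}

This section recalls the definitions of~\cite[\S\S3.1--3.2]{HP24}. The words
\emph{shape} and \emph{depth} are ours.

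\subsection{The Process Language}

\begin{defi}[Syntax]
Processes are given by the grammar
\begin{align*}
P,Q ::={}& x[a,b] \sep x(y,z);P \sep x[b]\triangleleft j
          \sep x(z)\triangleright\{i:P_i\}_{i\in I}\\
  \big|\ \ & \res{xy}P \sep (P\mid Q) \sep \nil \sep \fwd xy
          \sep \mu X(\tilde z);P \sep \call X{\tilde y}.
\end{align*}
\end{defi}

The first line lists the \emph{prefixes} with \emph{subject} $x$: send, receive,
selection, and branch. Sends and selections are \emph{outputs}. Receives and
branches are \emph{inputs}, and bind the names in parentheses. The restriction
$\res{xy}$ binds $x$ and $y$, which we call \emph{partners}. The definition
$\mu X(\tilde z);P$ binds $X$, while the names $\tilde z$ remain free. We write
$\fn(P)$ for the free names of $P$, and $\{\tilde y/\tilde z\}$ for simultaneous,
capture-avoiding substitution.

Recursion is \emph{contractive}, in the sense in which the original proof uses
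the word: every call $\call X{\tilde y}$ lies under an input, or has an argument
whose partner occurs in a parallel output or forwarder. We need this only for
processes without any prefix; see Remark~\ref{r:contr}.

\begin{defi}[Structural Congruence and Reduction]
The relation $\equiv$ is the least congruence that contains $\alpha$-equivalence,
makes parallel composition associative and commutative with unit $\nil$, and
satisfies
\begin{gather*}
P\mid\res{xy}Q\equiv\res{xy}(P\mid Q)\quad\text{if }x,y\notin\fn(P),
\qquad
\res{xy}\res{zw}P\equiv\res{zw}\res{xy}P,\\
\res{xy}P\equiv\res{yx}P,\qquad
\res{xy}\nil\equiv\nil,\qquad
\fwd xy\equiv\fwd yx,\qquad
\res{xy}\fwd xy\equiv\nil,\\
\mu X(\tilde z);P\ \equiv\
P\bigl\{\,(\mu X(\tilde y);P\{\tilde y/\tilde z\})\,/\,\call X{\tilde y}\,\bigr\}.
\end{gather*}
The last axiom, \emph{unfolding}, replaces every free call of $X$, whatever its
arguments $\tilde y$. Reduction is the closure under $\equiv$, restriction, and
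parallel composition of
\begin{align*}
\res{xy}\bigl(x[a,b]\mid y(v,w);Q\bigr)&\redd Q\{a/v,b/w\},\\
\res{xy}\bigl(x[b]\triangleleft j\mid y(w)\triangleright\{i:Q_i\}_{i\in I}\bigr)
  &\redd Q_j\{b/w\} &&\text{if }j\in I,\\
\res{xy}\bigl(\fwd xw\mid Q\bigr)&\redd Q\{w/y\} &&\text{if }w\neq y.
\end{align*}
\end{defi}

\subsection{The Type System}

\begin{defi}[Session Types]
With $o$ ranging over $\mathbb N$, types are given by
\[
A,B::=A\otimes^oB \sep A\parr^oB \sep \oplus^o\{i:A_i\}_{i\in I}
 \sep \&^o\{i:A_i\}_{i\in I} \sep \bullet \sep \mu X.A \sep X .
\]
The \emph{dual} $\ol A$ exchanges $\otimes$ with $\parr$ and $\oplus$ with $\&$
throughout $A$. The \emph{lift} $\lift tA$ adds $t$ to every annotation $o$ in
$A$. The \emph{unfolding} of a recursive type is
$\unf^t(\mu X.A):=A\{(\mu X.\lift tA)/X\}$. Types are identified up to
$\alpha$-equivalence, but not up to unfolding.
\end{defi}

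In~\cite{HP24} types are also tail-recursive and contractive. We need neither
restriction.

\begin{defi}[Depth, Priority, and Shape]
Write a type as $A=\mu X_1.\cdots\mu X_d.H$, where $H$ does not start with $\mu$.
The \emph{depth} of $A$ is $d$. If $H$ is $\bullet$ or a variable, the
\emph{priority} $\pr(A)$ is $\omega$, which exceeds every natural number.
Otherwise, $\pr(A)$ is the annotation on the outermost connective of $H$, and the
\emph{shape} of $A$ is that connective with its set of labels: $\otimes$,
$\parr$, $\oplus_I$, or $\&_I$.
\end{defi}

The three operations on types act on these data as follows.
\begin{description}
\item[(D)] Duality keeps the priority and dualizes the shape.
\item[(L)] Lifting keeps the shape and the depth, and does not lower the priority.
\item[(U)] Unfolding keeps the priority. If the priority is finite, unfolding
  also keeps the shape and lowers the depth by one.
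\end{description}
The first two are immediate. For (U), substituting for $X_1$ leaves the outermost
symbol of $H$ alone unless $H=X_1$, and in that case the priority is $\omega$
both before and after.

\paragraph{Typing Rules}
In a judgment $\Omega\vdash P::\Gamma$, the context $\Gamma$ gives types to
names, and $\Omega$ gives tuples of types to recursion variables. Contexts are
unordered, and a comma joins contexts with disjoint domains. We write
$\pr(\Gamma)$ for the least priority in $\Gamma$ ($\omega$ if $\Gamma$ is empty),
and $\mathrm{top}(\tilde A)$ for the greatest annotation in $\tilde A$ ($0$ if
there is none). Figure~\ref{f:rules} lists the rules.

\begin{figure}[t]
\small
\begin{gather*}
\frac{o<\pr(A),\pr(B)}
     {\Omega\vdash x[a,b]::x:A\otimes^oB,\ a:\ol A,\ b:\ol B}\ \rl{send}
\qquad
\frac{\Omega\vdash P::\Gamma,y:A,z:B\qquad o<\pr(\Gamma)}
     {\Omega\vdash x(y,z);P::\Gamma,x:A\parr^oB}\ \rl{recv}
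\\[2ex]
\frac{j\in I\qquad o<\pr(A_j)}
     {\Omega\vdash x[b]\triangleleft j::x:\oplus^o\{i:A_i\}_{i\in I},\ b:\ol{A_j}}\ \rl{sel}
\\[2ex]
\frac{\forall i\in I.\ \ \Omega\vdash P_i::\Gamma,z:A_i\qquad o<\pr(\Gamma)}
     {\Omega\vdash x(z)\triangleright\{i:P_i\}_{i\in I}::\Gamma,x:\&^o\{i:A_i\}_{i\in I}}\ \rl{bra}
\\[2ex]
\frac{}{\Omega\vdash\nil::\emptyset}\ \rl{inact}
\qquad
\frac{}{\Omega\vdash\fwd xy::x:\ol A,\ y:A}\ \rl{fwd}
\qquad
\frac{\Omega\vdash P::\Gamma}{\Omega\vdash P::\Gamma,x:\bullet}\ \rl{end}
\\[2ex]
\frac{\Omega\vdash P::\Gamma\qquad\Omega\vdash Q::\Delta}
     {\Omega\vdash P\mid Q::\Gamma,\Delta}\ \rl{par}
\qquad
\frac{\Omega\vdash P::\Gamma,x:A,y:\ol A}{\Omega\vdash\res{xy}P::\Gamma}\ \rl{res}
\\[2ex]
\frac{\Omega,X:\tilde A\vdash P::\bigl(z_i:\unf^t(\mu X.A_i)\bigr)_i
      \qquad t>\mathrm{top}(\tilde A)}
     {\Omega\vdash\mu X(\tilde z);P::(z_i:\mu X.A_i)_i}\ \rl{rec}
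\\[2ex]
\frac{s\in\mathbb N}
     {\Omega,X:\tilde A\vdash\call X{\tilde y}::(y_i:\mu X.\lift sA_i)_i}\ \rl{var}
\end{gather*}
\caption{The typing rules, from~\cite{HP24}.}
\label{f:rules}
\end{figure}

Two properties can be read off the rules. First, the free names of a typed
process all appear in its context. Second, the four rules for prefixes give:
\begin{description}
\item[(P)] In the conclusion of a prefix rule, the subject has finite priority,
  and every other name in the context has strictly greater priority. For a
  subject of shape $\otimes$, $\parr$, $\oplus_I$, or $\&_I$, the prefix is
  respectively a send, a receive, a selection of a label in $I$, or a branch
  over $I$.
\end{description}

\section{Deadlock Freedom}
\label{s:df}

Fix a derivation of $\emptyset\vdash P::\emptyset$ in which all bound names are
distinct. Its \emph{surface} is the tree that remains after deleting everything
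above the conclusions of \rl{recv} and \rl{bra}. The inner nodes of the surface
conclude \rl{par}, \rl{res}, \rl{end}, or \rl{rec}. Its \emph{leaves} type
prefixes, forwarders, calls, or $\nil$. We write $\Gamma_J$ for the context of a
node $J$.

We read each call as the definition it refers to. Formally, let $\cl J$ be the
process of $J$ with each free call $\call X{\tilde y}$ replaced by
$\cl K\{\tilde y/\tilde z\}$, where $K$ is the node that types the enclosing
definition $\mu X(\tilde z);Q$. This is well defined, since $K$ is nearer to the
root than $J$. The replacement creates no free names, so those of $\cl J$ appear
in $\Gamma_J$. For the root $J_0$ we have $\cl{J_0}=P$.

\begin{defi}[Threads and Networks]
A \emph{thread} is a pair $(\cl L,\Gamma_L)$, for a leaf $L$, possibly with its
names injectively renamed. It \emph{holds} the names of its context, at the types
given there. We call it a prefix, a forwarder, a call, or $\nil$, according to
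$L$. A \emph{network} is a process
$\res{x_1y_1}\cdots\res{x_ny_n}(T_1\mid\cdots\mid T_k)$, where the restricted
names are distinct, the $T_i$ are threads, and no name is held by two of them.
\end{defi}

Partners in a network are not required to have dual types. For a node $J$, let
$N_J$ be the parallel composition of the leaves of the surface subtree rooted at
$J$, placed under the restrictions of all \rl{res} nodes in that subtree.

\begin{lem}[Flattening]
\label{l:flat}
Let $J$ be a node of the surface.
\begin{enumerate}
\item[(a)] $\cl J\equiv N_J$, and $N_J$ is a network that holds only names that
  it restricts or that are in $\Gamma_J$.
\item[(b)] If $x$ and $y$ are partners in $N_J$ and $x$ is held at finite
  priority, then $y$ is held at the same priority and the dual shape.
\item[(c)] If $J$ concludes \rl{rec} and $z$ has finite priority in $\Gamma_J$,
  then $N_J$ holds $z$ at the same priority and shape, and at a smaller depth.
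\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is an induction on the subtree, trivial at a leaf. For an inner node
with premise $J_1$ (and $J_2$), the rules \rl{par}, \rl{res}, \rl{end}, and
\rl{rec} give respectively
\[
\cl J=\cl{J_1}\mid\cl{J_2},\qquad
\cl J=\res{xy}\cl{J_1},\qquad
\cl J=\cl{J_1},\qquad
\cl J\equiv\cl{J_1},
\]
the last being an instance of the unfolding axiom. At \rl{par}, the two contexts
are disjoint and bound names are distinct. Hence $N_{J_1}$ and $N_{J_2}$ hold no
name in common, and their restrictions can be extruded.

For (b) and (c), follow a name up the surface. It passes to at most one premise
of each node. Its type changes only at \rl{rec}, by unfolding, so by (U) its
priority never changes. It can disappear only at \rl{end}, where its priority is
$\omega$. A name of finite priority therefore reaches a leaf. By (U), it arrives
with its shape intact, and with its depth lowered by one for each \rl{rec} on the
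way. This proves (c). It also proves (b), by (D), because partners start with
dual types.
\end{proof}

\begin{thm}[Deadlock Freedom]
\label{t:df}
Every process $P$ with $\emptyset\vdash P::\emptyset$ has a reduction or is
structurally congruent to $\nil$.
\end{thm}

\begin{proof}
Let $N_0:=N_{J_0}$. By Lemma~\ref{l:flat}(a), $P\equiv N_0$, and every name held
in $N_0$ has a partner.

\emph{Suppose that some leaf is a prefix.} Among the prefix leaves, choose one,
$T$, whose subject $x$ has the least priority $m$. Let $y$ be the partner of $x$.
Call a network \emph{good} if it is congruent to $P$, contains the thread $T$,
has $x$ and $y$ as partners, and
\[
\text{holds $y$ at priority at most $m$, and at the shape dual to that of $x$ in $T$.}
\]
By Lemma~\ref{l:flat}(b), $N_0$ is good. Choose a good network $N$ that holds $y$
at the least possible depth, and let $T'$ be the thread that holds $y$. It is not
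$\nil$, whose context is empty.

Nor is $T'$ a call. Otherwise its process is $\cl K\{\tilde w/\tilde z\}$ for a
\rl{rec} node $K$, and $y=w_i$ for some $i$. By rules \rl{rec} and \rl{var}, the
name $z_i$ has some type $\mu X.A_i$ in $\Gamma_K$, and $T'$ holds $y$ at type
$\mu X.\lift sA_i$. By (L), the former has the same shape and depth as the
latter, and its priority is also at most $m$. Replace $T'$ by
$N_K\{\tilde w/\tilde z\}$, choosing the restricted names fresh, and extrude
them. By Lemma~\ref{l:flat}(a), the result is congruent to $N$. It is a network,
because the new threads hold only fresh names and names in $\tilde w$, which $T'$
held. By Lemma~\ref{l:flat}(c), it is good and holds $y$ at a smaller depth. This
contradicts the choice of $N$.

Two cases remain, and in both $\res{xy}(T\mid T')$ reduces.
\begin{itemize}
\item $T'$ is a forwarder between $y$ and some name $w$. Then $w\neq x$, because
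  $T$ holds $x$. So the reduction rule for forwarders applies.
\item $T'$ is a prefix. It is a renamed leaf, so its subject has priority at
  least $m$. By (P), its other names have priority above $m$. Hence its subject
  is $y$, and in particular $T'\neq T$. The shapes of $x$ and $y$ are dual, so by
  (P) the two prefixes synchronize.
\end{itemize}
No other thread holds $x$ or $y$, so $\res{xy}$ can be moved inwards until it
encloses just $T\mid T'$. Thus $N$ reduces, and so does $P$.

\emph{Suppose that no leaf is a prefix.} Then the surface is the whole
derivation, and $P$ contains no prefix. If some forwarder $\fwd xw$ of $N_0$
joins names that are not partners, then $N_0$ reduces once the restriction on $x$
is moved innermost. Otherwise, every forwarder holds a pair of partners. As no
name is held twice, no argument of a call then has its partner in a forwarder. By
contractiveness, there are no calls. So every thread of $N_0$ is $\nil$ or a
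forwarder between partners, and the axioms $\res{xy}\fwd xy\equiv\nil$ and
$\res{xy}\nil\equiv\nil$ give $P\equiv N_0\equiv\nil$.
\end{proof}

\begin{exa}
For the process $E$ of Section~\ref{s:ex2}, the leaves are $\fwd pq$,
$x[a]\triangleleft\ell$, $\call X{y,u}$, and $v(c)\triangleright\{\ell:\nil\}$.
Take the selection as $T$, so that $m=0$. In $N_0$ the call holds $y$ at
depth~$1$. After one replacement the forwarder $\fwd yu$ holds $y$ at depth~$0$,
and the redex is $\res{xy}(x[a]\triangleleft\ell\mid\fwd yu)$.
\end{exa}

\begin{rem}[Contractiveness]
\label{r:contr}
The first half of the proof does not use contractiveness. So every closed, typable
process that contains a prefix reduces, whatever its recursion looks like.

For processes without prefixes, some such convention is indispensable. When
\cite[\S3.1]{HP24} introduces contractiveness, it mentions only subterms
$\mu X_1(\tilde z);\ldots;\mu X_n(\tilde z);\call{X_1}{\tilde z}$. The
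formulation that we adopted is the one invoked in the proof of deadlock freedom
in~\cite[\S3.3]{HP24}. Excluding only those subterms would leave the
counterexample $\mu X();(\call X{}\mid\call X{})$. This process is closed and
typable. It is not congruent to $\nil$, since no axiom removes the last call from
a process. It does not reduce either: its infinite unfolding has no prefix and no
forwarder between non-partners, and the axioms preserve this property.
\end{rem}

\section{Related Work}
\label{s:rw}

\paragraph{Proofs for \APCP}
The closest work is the proof in~\cite[\S3.3]{HP24}. Its lemma on processes that
are not live also selects a thread of least priority and looks for the partner
name, and our cases for prefixes and forwarders correspond to that lemma. There,
recursion is assumed to be unfolded already and the rearranged process to be
typed, the two points examined in Section~\ref{s:examples}. A separate progress
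theorem then produces the reduction. Here, the case of a call takes the place of
subject congruence and the unfolding lemma. Because we exhibit the redex
directly, liveness and progress are not needed.

An earlier version of \APCP~\cite{HP21} has different rules, with equi-recursive
types and commuting conversions. A later overview~\cite{HP24b} leaves recursion
out. For that fragment our case of a call never arises, and $N_0$ already
contains the redex.

\paragraph{Priorities for Cyclic Process Networks}
The priority method goes back to Kobayashi~\cite{Kob06} and was streamlined by
Padovani~\cite{Pad14}. Dardha and Gay~\cite{DG18} combined it with classical
linear logic, and obtained deadlock freedom from an analogue of cut elimination.
Kokke and Dardha~\cite{KD23} prove progress for a synchronous functional calculus
by taking a canonical form and examining a thread of least priority. Their core
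calculus has no recursion, and its structural congruence preserves typing.

\paragraph{Recursion}
Padovani~\cite{Pad13} observes that the two ends of an iso-recursive session are
unfolded independently, and accordingly closes duality under unfolding.
Section~\ref{s:ex1} is an instance of the same phenomenon. In his calculus
unfolding is a reduction step, and he proves a stronger liveness property through
finite approximations and subject reduction. Mordido and P\'erez~\cite{MP25}
handle recursion for context-free session types by giving both ends of a channel
a common sequence of priorities. Our own tools are familiar ones. Networks are
standard forms in the sense of Milner~\cite{Mil99}, and counting leading $\mu$'s
is a textbook device for recursive types~\cite{Pie02}. The unfolding lemma
of~\cite{HP24} applies a similar count to processes.

\section{Closing Remarks}
\label{s:concl}

We have shown that a redex of a closed \APCP\ process can be located in the
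typing derivation that one is given. It is enough to take a prefix of least
priority and follow its partner name. Passing through a recursive call never
raises the priority of that name, and always removes a $\mu$ from its type.

The proof also shows which hypotheses the theorem depends on. It uses linearity,
duality at restrictions, the priority checks on prefixes, and the fact that a
call never asks for priorities below those of its definition. It does not use
tail recursion, or the lower bound on $t$ in rule \rl{rec}. Like the original
theorem, Theorem~\ref{t:df} concerns one typed process. Carrying it along
reduction sequences is the separate task of a preservation theorem. In view of
Section~\ref{s:ex1}, it would be worthwhile to formulate one in which the two
ends of a channel may be unfolded independently.

\end{document}
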